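\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mL}{\mathcal{L}_\alpha}
\newcommand{\stay}{{\it ``Should I stay?''}}
\newcommand{\go}{{\it ``Should I go?''}}
\newtheorem{result}{Result}
\numberwithin{equation}{section}

\begin{document}
\title[HOW FAST CAN I GO?]{HOW FAST CAN I GO?\\
ZERO-SIZE JUMPS AND THE SHORTEST RELAXATION TIME OF
RANDOM WALKS FOR L\'EVY FLIGHTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how fast a Markovian continuous-time random walk in $\R^N$ can
converge to a stable density of index $0<\alpha<2$. We prove a lower bound
on the relaxation time that holds for every jump distribution and diverges
as $\alpha\to2$. It is attained, by a rule without short jumps, for $N=2$
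with $\alpha\ge5/3$ and for $N\ge3$ with $\alpha\ge4/3$. There the best
unimodal rule is slower by the exact factor $1+\alpha/N$. The optimum is
also found for $N=1$ with $\alpha\le1$, and within a factor of at most $4.2$
in all other cases. The result bears on $i)$ the derivation of the
fractional Laplacian from random walks and $ii)$ the return of a walker to
its starting site.
\end{abstract}

\maketitle

\section{Introduction}

A continuous-time random walk (CTRW) is usually accepted as a model for
L\'evy flights once the characteristic function of its jumps has the right
leading term at small wavenumbers \cite{MW,MK}. This test does not see the
short jumps, and it does not say how long one must wait for the stable
density. Pagnini and Vitali \cite{PV} connected these two omissions. They
separated the \stay\ condition, in which the jump distribution peaks at
zero, from the \go\ condition, in which it vanishes there, as it does in
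Valdinoci's derivation of the fractional diffusion equation \cite{V}. For a
one-dimensional rule of the second kind, with $1/2<\alpha<1$, they found a
non-self-similar regime whose duration diverges as $\alpha\to1$. They asked
for an extension to other jump distributions.

\smallskip

We use the language of physics. In probabilistic terms, the walk is a
compound Poisson process and the error is the total variation distance from
the stable law. Our relaxation time $T$ is the $\e$-folding time of that
error, and it is infinite when the decay is slower than exponential. It
differs from the time-scale of \cite{PV}, which is the crossover between two
terms of an expansion and is defined only for rules having those terms.

\smallskip

The convergence to stable laws has been quantified in several ways. For sums
of $n$ Pareto jumps, Li, Xu and Yang \cite{LXY} found the exact order
$n^{-\min\{1,(2-\alpha)/\alpha\}}$ in total variation. Chiarini, Jara and
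Ruszel \cite{CJR} raised the order in the local limit theorem by correcting
the jump distribution. Compound Poisson approximations of stable laws are
estimated in \cite{FMN}. Closest to our question, Kohatsu-Higa,
Ortiz-Latorre and Tankov \cite{KOT} optimised an error bound over jump
distributions of given intensity, and reached any prescribed order for
smooth observables. The rates in all these works are algebraic.

\smallskip

Here we treat all jump distributions, in all dimensions and for all
$0<\alpha<2$. The best rate is exponential, and it is controlled by
\be
A_N=\frac{\Gamma\left(\frac{N+\alpha}{2}\right)
\Gamma\left(1-\frac{\alpha}{2}\right)}
{2^\alpha\,\Gamma\left(\frac N2\right)}\,,\qquad
A_N\sim\frac{N}{4(2-\alpha)}\quad{\rm as}\quad\alpha\to2\,.
\label{AN}
\ee
If $\tau$ is the mean waiting-time, no rule has $T<A_N\tau$, and no
isotropic unimodal rule has $T<A_{N+2}\tau=(1+\alpha/N)A_N\tau$. Both bounds
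are attained on explicit intervals of $\alpha$, the first by a walker that
never makes a short jump. So a diverging time-scale, found in \cite{PV} for
one family of rules, is unavoidable for all rules as $\alpha\to2$. We also
extend the negative conclusion of \cite{PV} to every $\alpha$. In one
dimension a \go\ rule may have the exact stable exponent on a whole band of
wavenumbers and still relax arbitrarily slowly, whereas a \stay\ rule cannot.

\smallskip

Two ingredients are known in other settings. The constant (\ref{AN}) is
Matheron's threshold for $A-|h|^\alpha$ to be a covariance on a ball of unit
diameter \cite{CD,GSS}; see \cite{CGP} for the dual energy problem. The
identity (\ref{exact}) below underlies the series of Dzhaparidze and van
Zanten for fractional Brownian motion \cite{DvZ} and Malyarenko's extension
\cite{Mal}, and it is an instance of Gauss quadrature at Bessel zeros
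\cite{FO}. Our test functions are of the Chebyshev--Markov kind used with
such quadratures, e.g., in \cite{GIT}. These facts concern a bounded set of
wavenumbers, while relaxation depends on all wavenumbers. To our knowledge,
the optimal relaxation times and the comparison of the two conditions are
new.

\smallskip

In Section \ref{main} we compute the relaxation time of a general rule and
minimise it. In Section \ref{disc} we discuss the consequences for the
fractional Laplacian and for homecoming. Section \ref{concl} contains a
summary and the open cases. The longer proofs are in Appendices A, B and C.

\section{Jump rules, zero-size jumps and relaxation time}
\label{main}

A jump rule is a probability distribution $\varphi$ on $\R^N$. The walker
starts at the origin, and the waiting-times are exponential with mean $\tau$
and independent of the jumps. The walker's distribution $\rho(\cdot\,;t)$ is
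given by \cite{MW}
\be
\widehat\rho(\kappa;t)=\e^{-t\psi(\kappa)}\,,\qquad
\psi(\kappa)=\frac{1-\widehat\varphi(\kappa)}{\tau}\,.
\ee
We compare it with the stable density $\mL(x;t)$, whose characteristic
function is $\e^{-\mD t|\kappa|^\alpha}$ and which solves
\be
\frac{\partial\mL}{\partial t}+\mD\,(-\Delta)^{\frac\alpha2}\mL=0\,,\qquad
\mL(x;0)=\delta(x)\,.
\label{FDE}
\ee
The error $\mE(t)$ is the supremum over Borel sets of the difference between
the two probabilities. Since the walker has not moved with probability at
least $\e^{-t/\tau}$, we have
\be
2\,\mE(t)\ge\left|\e^{-t\psi(\kappa)}-\e^{-\mD t|\kappa|^\alpha}\right|
\quad\mbox{for all }\kappa\,,\qquad \mE(t)\ge\e^{-t/\tau}\,.
\label{trivial}
\ee
A change of the length-unit changes $\mD$ and leaves $\mE$ unchanged, so the
optimal times do not depend on $\mD$.

\smallskip

A rule is in the \stay\ condition if it has a density that is a
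non-increasing function of $|x|$. It is in the \go\ condition if it is
symmetric and either gives no mass to a neighbourhood of the origin or has a
continuous density with $\varphi(0)=0$. We do not require exactly two modes.
We call a rule {\it regular} if it is symmetric and $\varphi*\varphi$ has a
density. This covers all symmetric densities and, for $N\ge2$, all isotropic
rules without an atom at the origin. Finally, the {\it band} of a rule is
the largest $K\ge0$ such that
\be
\psi(\kappa)=\mD|\kappa|^\alpha\quad\mbox{for all}\quad|\kappa|\le K\,.
\ee
It is finite because $\psi$ is bounded.

\begin{result}\label{R1}
For every regular rule the limit $1/T=\lim_{t\to\infty}-t^{-1}\log\mE(t)$
exists, and
\be
\frac1T=\inf_{|\kappa|\ge K}\psi(\kappa)\le\mD K^\alpha\,.
\label{T}
\ee
The convergence is exponential if and only if $K>0$.
\end{result}

To prove this, let $\gamma$ be the infimum in (\ref{T}). At any $\kappa$
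with $\psi(\kappa)\ne\mD|\kappa|^\alpha$, (\ref{trivial}) bounds the upper
limit of $-t^{-1}\log\mE(t)$ by
$\min\{\psi(\kappa),\mD|\kappa|^\alpha\}$. Such points exist with $|\kappa|$
arbitrarily close to $K$, and at the other points with $|\kappa|\ge K$ we
have $\psi\ge\mD K^\alpha$. So the upper limit is at most $\gamma$. This
settles the case $K=0$.

For $K>0$ we use Gelfand's spectral radius formula in the convolution
algebra of finite measures \cite{Rud}. Take $0<K''<K'<K$ and Schwartz
functions $g,h$ with $0\le\widehat g,\widehat h\le1$. Let $\widehat g$ equal
$1$ for $|\kappa|\le K''$ and $0$ for $|\kappa|\ge K'$, and let $\widehat h$
equal $1$ for $|\kappa|\le K'$ and $0$ for $|\kappa|\ge K$. Then
$\rho-\mL=(\rho-\mL)*(\delta-h)$ and $g*(\delta-h)=0$. If $\sigma_t$ is
either $\rho(\cdot\,;t)$ or $\mL(\cdot\,;t)$, and $n=\lfloor t\rfloor$, it
follows that
\be
\sigma_t*(\delta-h)=\sigma_{t-n}*[\sigma_1*(\delta-g)]^{*n}*(\delta-h)\,.
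\ee
A character of the algebra that does not vanish on the ideal $L^1$ is the
Fourier transform at some $\kappa$. A character that vanishes on $L^1$
annihilates $g$, $\mL$ and $\varphi*\varphi$, hence also $\varphi$, and so
it sends $\rho(\cdot\,;1)$ to $\e^{-1/\tau}$. This is the limit of
$\widehat\rho(\kappa;1)$ at infinity. The spectral radius of
$\sigma_1*(\delta-g)$ is therefore at most
$\sup_{|\kappa|\ge K''}\widehat\sigma_1(\kappa)$. The lower limit of
$-t^{-1}\log\mE(t)$ is then at least $\min\{\gamma,\mD(K'')^\alpha\}$, which
tends to $\gamma$ as $K''\to K$. Lastly $\gamma>0$, because for a regular
rule $\psi$ vanishes only at the origin and tends to $1/\tau$ at infinity.

\smallskip

The band bounds $T$ from below. Whether it also bounds $T$ from above
depends on the short jumps. Let $\omega$ be a uniform unit vector in $\R^N$
and $\Omega_N(r)=\langle\cos(r\omega_1)\rangle$, so that $\Omega_1=\cos r$,
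$\Omega_2=J_0(r)$ and $\Omega_3=(\sin r)/r$. The last two decrease until
their first minimum, which is the global one. Their tabulated extrema give
\be
\begin{array}{lll}
\Omega_2\ge-0.403\,,&\Omega_3\ge-0.218&\mbox{everywhere}\,,\\
\Omega_2\le0.301\,,&\Omega_3\le0.129&\mbox{beyond the first minimum}\,.
\end{array}
\label{tab}
\ee
For $N>3$ we have $\Omega_N(r)=\langle\Omega_3(rU)\rangle$, where $U\le1$ is
the length of the projection of $\omega$ on $\R^3$. Hence, with $C_2=2.01$
and $C_N=1.4$ for $N\ge3$,
\be
1-\Omega_N(r)\le C_N\,[1-\Omega_N(r')]\,,\qquad 0\le r\le r'\,,\quad N\ge2\,.
\label{mono}
\ee
Inequalities of this type are known for unimodal processes \cite{BGR}.

An isotropic characteristic function is an average of $\Omega_N(r|\kappa|)$
over $r$. A \stay\ rule is a mixture of uniform distributions on balls, and
the uniform distribution on a ball of $\R^N$ is the projection of that on a
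sphere of $\R^{N+2}$. So {\it a ``Should I stay?'' rule in dimension $N$ has
the same radial function $\psi$ as an isotropic rule in dimension $N+2$}.
From (\ref{T}) and (\ref{mono}) we obtain the following guarantee.

\begin{result}\label{R2}
Let $K>0$. Every ``Should I stay?'' rule has $T\le1.4/(\mD K^\alpha)$. Every
regular isotropic rule in dimension $N\ge2$ has $T\le C_N/(\mD K^\alpha)$.
\end{result}

We now look for the widest band. Let $j_1<j_2<\dots$ be the positive zeros
of the Bessel function $J_{-\alpha/2}$, and put
\be
p_n=\frac{2^{1+\alpha}\,\alpha}
{\Gamma(1-\alpha/2)^2\;j_n^{2+\alpha}\;J_{1-\alpha/2}(j_n)^2}\,.
\label{pn}
\ee
In Appendix A we show that these numbers decrease, that their sum is $1$,
and that
\be
S_N(k):=A_N\sum_{n=1}^\infty p_n\,[1-\Omega_N(2j_nk)]=k^\alpha\,,
\qquad0\le k\le1\,.
\label{exact}
\ee
The {\it Bessel rule} $\varphi_B$ with length-unit $\ell$ makes a jump of
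length $2\ell j_n$ with probability $p_n$, in a uniform direction. It is in
the \go\ condition, and for it
\be
\psi(\kappa)=\frac{S_N(\ell|\kappa|)}{A_N\tau}\,,\qquad
\mD=\frac{\ell^\alpha}{A_N\tau}\,,\qquad K\ge\frac1\ell\,.
\label{bessel}
\ee
For $N=1$ it is a discrete bi-modal rule, like the lattice rule of \cite{V}.
For example, at $\alpha=1$ the jump lengths are $(2n-1)\pi\ell$ and
$p_n=8/[\pi(2n-1)]^2$. Appendix B proves that it is extremal in two senses.

\begin{result}\label{R3}
Let a rule have band $K>0$, and let $p_0$ be its probability of a zero-size
jump. Then
\be
A_N\,\mD K^\alpha\tau\le1-p_0\,.
\label{band}
\ee
Equality forces the length of the non-zero jumps to be distributed as in the
Bessel rule with $\ell=1/K$. If that length has any other distribution, it
is smaller than $2j_1/K$ with positive probability.
\end{result}

We can now state the main result. Let $T_{\rm go}$ and $T_{\rm stay}$ be the
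infima of $T$ over the regular rules in the two conditions, at fixed $\tau$.

\begin{result}\label{R4}
{\rm (a)} For each $0<a<A_N$ there is $c=c(N,\alpha,a)>0$ such that every
jump rule, symmetric or not, satisfies
\be
\mE(t)\ge c\,\e^{-t/(a\tau)}\quad\mbox{for all}\quad t\ge\tau\,.
\label{limit}
\ee
For ``Should I stay?'' rules the same holds with $a<A_{N+2}$. Thus
$T\ge\tau\max\{1,A_N\}$ for every regular rule, and
$T_{\rm stay}\ge\tau\max\{1,A_{N+2}\}$.

{\rm (b)} These bounds are attained in the following cases:
\be
\begin{array}{ll}
T_{\rm go}=A_N\tau\,,&N=2\,,\ \frac53\le\alpha<2\,,\quad\mbox{or}\quad
N\ge3\,,\ \frac43\le\alpha<2\,,\\[4pt]
T_{\rm go}=\tau\,,&N=1\,,\ 0<\alpha\le1\,,\\[4pt]
T_{\rm stay}=\left(1+\frac\alpha N\right)A_N\tau\,,&
N\ge1\,,\ \frac43\le\alpha<2\,.
\end{array}
\label{opt}
\ee
In the first line the Bessel rule is optimal, and every optimal regular rule
has its distribution of jump lengths. Moreover, for $N=1$,
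$T_{\rm go}\sim A_1\tau$ as $\alpha\to2$.

{\rm (c)} For all $\alpha$ we have $T_{\rm stay}\le1.4\,A_{N+2}\tau$ and, if
$N\ge2$, $T_{\rm go}\le C_NA_N\tau$.
\end{result}

The constant in (\ref{limit}) does not depend on the rule, so tuning the
rule to the observation time does not improve the exponent. In the range of
the first line of (\ref{opt}), the smallest total variation distance between
the stable law and a compound Poisson law with $n$ expected jumps is
therefore
\be
\exp\left\{-\left(\frac1{A_N}+o(1)\right)n\right\}\,,\qquad n\to\infty\,.
\ee

Part (a) is proved in Appendix B. For (b) and (c) we exhibit the rules. By
(\ref{T}) and (\ref{bessel}), for $N\ge2$ the Bessel rule has
$T\le A_N\tau/\inf_{k\ge1}S_N(k)$. The \stay\ rule that jumps uniformly
inside the ball of radius $2\ell j_n$ with probability $p_n$ satisfies the
same bound with $N+2$ in place of $N$, for every $N\ge1$. Part (c) follows
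from (\ref{mono}) and $S_N(1)=1$. In Appendix C we prove that no higher
wavenumber relaxes more slowly than the edge of the band:
\be
S_N(k)\ge1\ \mbox{ for all }k\ge1\,,\quad\mbox{if }N=2\,,\
\alpha\ge\tfrac53\,,\ \mbox{ or }N\ge3\,,\ \alpha\ge\tfrac43\,.
\label{outside}
\ee
This gives the first and third lines of (\ref{opt}). If a regular rule has
$T=A_N\tau$, then (\ref{T}) forces equality in (\ref{band}), which gives the
uniqueness.

\smallskip

Let now $N=1$ and $\alpha\le1$. By P\'olya's criterion \cite{Pol},
$(1-|\ell\kappa|^\alpha)_+$ is the characteristic function of a continuous
density $\varphi_P$. We set
\be
\varphi(x)=\left(1-\cos\frac{2x}{\ell}\right)\varphi_P(x)\,,\qquad
\widehat\varphi(\kappa)=\widehat\varphi_P(\kappa)
-\frac{\widehat\varphi_P(\kappa-2/\ell)+\widehat\varphi_P(\kappa+2/\ell)}2\,.
\label{polya}
\ee
This is a probability density with $\varphi(0)=0$. Its characteristic
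function equals $1-|\ell\kappa|^\alpha$ for $\ell|\kappa|\le1$ and is
non-positive elsewhere. Hence $\mD=\ell^\alpha/\tau$ and, by (\ref{T}),
$T=\tau$.

\smallskip

For $N=1$ the Bessel rule itself is discrete, so $\mE(t)=1$ at all times. We
multiply each of its jumps by an independent factor $V$, uniform on
$[1-\theta,1]$ with $0<\theta\le1/2$. The new rule $\varphi_\theta$ has a
density that vanishes around the origin, and
\be
\psi(\kappa)=\frac{\langle S_1(V\ell|\kappa|)\rangle}{A_1\tau}\,,\qquad
\mD=\frac{\langle V^\alpha\rangle\ell^\alpha}{A_1\tau}\,,\qquad
\frac1\ell\le K\le\frac2\ell\,,
\label{smear}
\ee
where the last inequality comes from (\ref{band}). Put $\lambda=1-\alpha/2$.
By (\ref{first}), $j_1\ge2\sqrt\lambda$ and $p_1\ge1-\lambda^2$. We keep only
the term $n=1$ in (\ref{smear}) and treat the cases
$2j_1\ell|\kappa|\le\pi$ and $2j_1\ell|\kappa|\ge\pi$ separately. For small
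$\lambda$ this gives
\be
\frac\tau T\ge(1-\lambda^2)\min\left\{1-\cos\left[4(1-\theta)\sqrt\lambda\,
\right]\,,\ 1-\sup_{r\ge\pi\theta/2}|\Omega_3(r)|\right\}\,.
\ee
As $\lambda\to0$ the right-hand side is asymptotic to
$8\lambda(1-\theta)^2$, and $A_1\sim1/(8\lambda)$. Since $\theta$ is
arbitrary, $T_{\rm go}\sim A_1\tau$. This completes the proof of (b).

\smallskip

The same family shows that Result \ref{R2} has no counterpart in the
one-dimensional \go\ condition.

\begin{result}\label{R5}
Let $N=1$, $0<\alpha<2$ and $0<\varepsilon<1$. There is a symmetric jump
density, vanishing around the origin, with
$A_1\mD K^\alpha\tau>1-\varepsilon$, for which $T>\tau/\varepsilon$ and
$\mE(t)>1-\varepsilon$ throughout $\tau\le t\le\tau/\varepsilon$.
\end{result}

We take $\varphi_\theta$ with $\theta$ small. The first inequality follows
from (\ref{smear}). Since $\widehat\varphi_B$ is almost periodic, there is
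$\kappa_*>2/\ell$ with $1-\widehat\varphi_B(\kappa_*)<\varepsilon$. The same
holds for $\widehat\varphi_\theta(\kappa_*)$ when $\theta$ is small, so
$T>\tau/\varepsilon$. Next choose $M$ such that, with probability above
$1-\varepsilon/2$, at most $M$ jumps occur before time $\tau/\varepsilon$
and all of them have index $n\le M$. On this event the walker stays within
distance $2M\ell j_M\theta$ of a fixed finite set. That neighbourhood has
stable probability $O(\theta)$, uniformly for $t\ge\tau$, which gives the
last inequality.

\section{Discussion and significance}
\label{disc}

\subsection{Zero-size jumps and the fractional Laplacian}

In \cite{V} the fractional Laplacian arises from a rule without zero-size
jumps as the grid-size and the time-step go to zero. With the Bessel rule no
limit is needed. Let $M_rf(x)$ be the mean of $f$ over the sphere of radius
$r$ centred at $x$. If $f$ is a Schwartz function with spectrum in
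$\ell|\kappa|\le1$, then (\ref{exact}) reads
\be
(-\Delta)^{\frac\alpha2}f(x)=\frac{A_N}{\ell^\alpha}
\sum_{n=1}^\infty p_n\left[f(x)-M_{2\ell j_n}f(x)\right]\,.
\ee
So for such initial data the CTRW solves the equation in (\ref{FDE}) exactly
at all times. The power-law kernel appears through
$p_n\sim{\rm const}\cdot j_n^{-1-\alpha}$, and its singular part is carried
by the first few shells.

\smallskip

Result \ref{R3} gives zero-size jumps a quantitative role. A walk that
reproduces (\ref{FDE}) up to wavenumber $K$ can spend on them at most the
fraction $1-A_N\mD K^\alpha\tau$ of its steps, and a Bessel rule diluted
with zero-size jumps reaches this fraction. Removing short jumps has a price
too. If a regular rule has no jump shorter than $r$, then $rK\le2j_1$, and so
\be
T\ge\frac1\mD\left(\frac{r}{2j_1}\right)^\alpha\,,
\ee
whatever the waiting-time. In the range (\ref{outside}) the Bessel rule
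attains this bound as well.

\subsection{Homecoming and the loss of self-similarity}

The rule studied in \cite{PV} for $1/2<\alpha<1$ has
\be
\widehat\varphi(\kappa)=\sum_{n=0}^\infty\frac{(-1)^n}{n!}
\cos\left(\frac{n\pi\alpha}2\right)(\sqrt2\,\ell|\kappa|)^{n\alpha}\,.
\label{PVrule}
\ee
Its walker's distribution does tend to the stable one, by the classical
local limit theorem in $L^1$ \cite[Ch.~4]{IL}. It has $K=0$, so the
convergence is slower than exponential. In \cite{PV} the long intermediate
regime, and the apparent recurrence observed during it, are traced to the
terms $n=1$ and $n=2$ having the same sign.

\smallskip

The condition $\varphi(0)=0$ is neither necessary nor sufficient for this
mechanism. If each jump of (\ref{PVrule}) is multiplied by an independent
factor uniform on $[0,1]$, the rule becomes unimodal and the $n$-th term is
divided by $1+n\alpha$. The signs are unchanged, and the crossover time
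still diverges as $\alpha\to1$.

Conversely, consider the \go\ rule (\ref{polya}) with $1/2\le\alpha\le1$ and
$\ell=\tau=1$. Write $\rho=\e^{-t}\delta+\rho_c$. The transform
$\widehat\rho_c$ differs from $\e^{-t|\kappa|^\alpha}$ by $\e^{-t}$ for
$|\kappa|\le1$, has modulus at most $\e^{-t}$ for $1\le|\kappa|\le3$, and
vanishes beyond. Therefore, for $t\ge1$,
\be
\sup_x|\rho_c(x;t)-\mL(x;t)|\le\frac1\pi\left(3\e^{-t}
+\int_1^\infty\e^{-t\sqrt\kappa}\,d\kappa\right)\le\frac7\pi\,\e^{-t}\,.
\ee
In particular the density at the starting site follows the self-similar law
$\Gamma(1+1/\alpha)\,t^{-1/\alpha}/\pi$ after a few waiting-times, uniformly
as $\alpha\to1$. For this walker the decay law at home is never in doubt. So
an apparent site fidelity cannot be inferred from the absence of zero-size
jumps alone.

\section{Summary and conclusions}
\label{concl}

We have expressed the relaxation time of any regular Markovian CTRW through
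formula (\ref{T}), and bounded it from below by $\tau\max\{1,A_N\}$. The two
conditions of \cite{PV} do differ. The \stay\ condition guarantees
relaxation on the time-scale set by the band, and for $\alpha\ge4/3$ its
best time is exactly $(1+\alpha/N)A_N\tau$. The \go\ condition carries no
such guarantee in one dimension, for any $\alpha$. Yet it contains a fastest
rule in each of the cases that we have solved exactly.

\smallskip

Outside the ranges in (\ref{opt}) we have not found the exact optimum over
all regular rules. Result \ref{R4} determines it within the factor $1.4$ for
$N\ge3$, $2.01$ for $N=2$, and $1.4(1+\alpha)<4.2$ for $N=1$. The thresholds
$5/3$ and $4/3$ come from our estimates and are not claimed to be optimal.
Some restriction is needed, since $A_N$ can be smaller than $1$: for
instance $A_2=\pi/4$ at $\alpha=1$. The exact optimum in the remaining
ranges, and the same question for L\'evy walks, are open.

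\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We derive the properties of the Bessel rule; see \cite{Wat} for the standard
facts on Bessel functions. Put $\mu=\alpha/2$, $\lambda=1-\mu$, and
\be
u(z)=\Gamma(1-\mu)\left(\frac z2\right)^{\mu}J_{-\mu}(z)\,,\qquad
v(z)=\Gamma(1+\mu)\left(\frac z2\right)^{-\mu}J_{\mu}(z)\,.
\ee
Both are even entire functions equal to $1$ at the origin. The zeros of $u$
are real and simple, and $u(z)=\prod_n(1-z^2/j_n^2)$. Formula (\ref{pn}) is
$p_n=2\alpha/[j_nu'(j_n)]^2$. Hankel's asymptotic expansion gives
\be
|u(z)|\le C(1+|z|)^{\frac{\alpha-1}2}\e^{|{\rm Im}\,z|}\,,\qquad
j_n\sim\pi n\,,\qquad p_n\sim{\rm const}\cdot j_n^{-1-\alpha}\,.
\label{hankel}
\ee

The functions $u$ and $z^\alpha v$ solve $y''+(1-\alpha)y'/z+y=0$, with
Wronskian $\alpha z^{\alpha-1}$. Hence $H=z^2(u'^2+u^2)$ satisfies
$H'=2zu^2+2\alpha zu'^2>0$ for $z>0$, and $p_n=2\alpha/H(j_n)$ decreases.
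The Wronskian gives $u'(j_n)v(j_n)=-\alpha/j_n$, so the residue of $v/u$ at
$\pm j_n$ is $\mp p_nj_n/2$. By Hankel's expansion, $v/u=O(|z|^{-\alpha})$
on the circles $|z|=(m+1/4-\mu/2)\pi$ with $m$ a large integer. Cauchy's
theorem then yields
\be
\frac{v(z)}{u(z)}=\sum_{n=1}^\infty p_n\,\frac{j_n^2}{j_n^2-z^2}\,,
\label{partial}
\ee
and $z=0$ gives $\sum_np_n=1$.

\smallskip

By the duplication formula,
$A_1=4^{-\alpha}\Gamma(1+\alpha)\Gamma(1-\mu)/\Gamma(1+\mu)$. So, by
(\ref{partial}), the Laplace transform of $S_1$ is
\be
\frac{A_1}s\,\frac{v(is/2)}{u(is/2)}
=\frac{\Gamma(1+\alpha)}{s^{1+\alpha}}\,\frac{I_\mu(s/2)}{I_{-\mu}(s/2)}\,,
\qquad{\rm Re}\,s>0\,.
\ee
Since $I_{-\mu}-I_\mu=(2/\pi)\sin(\pi\mu)\,\mathsf K_\mu$, with
$\mathsf K_\mu$ the Macdonald function, the transform of $k^\alpha-S_1(k)$ is
\be
\frac{2\sin(\pi\mu)\,\Gamma(1+\alpha)}{\pi\,s^{1+\alpha}}\,
\frac{\mathsf K_\mu(s/2)}{I_{-\mu}(s/2)}
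=O\left(|s|^{-1-\alpha}\e^{-{\rm Re}\,s}\right)\,,
\ee
uniformly for large ${\rm Re}\,s$. Inversion along ${\rm Re}\,s=s_0$ gives
$|k^\alpha-S_1(k)|\le Cs_0^{-\alpha}\e^{s_0(k-1)}$. Letting $s_0\to\infty$
proves (\ref{exact}) for $N=1$. For general $N$ we use
$S_N(k)=(A_N/A_1)\langle S_1(k|\omega_1|)\rangle$ and the beta integral
$\langle|\omega_1|^\alpha\rangle=A_1/A_N$. The latter also shows that $A_N$
increases with $N$.

\smallskip

We finally estimate the first shell. Comparing the product for $u$ with its
Taylor series gives $\sum_nj_n^{-2}=1/(4\lambda)$ and
$\sum_nj_n^{-4}=1/[16\lambda^2(1+\lambda)]$. The second sum implies
$j_1^2\ge4\lambda\sqrt{1+\lambda}$. The first then implies
\be
\Pi:=\prod_{n\ge2}\left(1-\frac{j_1^2}{j_n^2}\right)
\le\exp\left(1-\frac{j_1^2}{4\lambda}\right)
\le\e^{1-\sqrt{1+\lambda}}\le\frac1{\sqrt{1+\lambda}}\,.
\ee
Since $j_1u'(j_1)=-2\Pi$, we have $p_1=(1-\lambda)/\Pi^2$. Therefore
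\be
j_1\ge2\sqrt\lambda\,,\qquad p_1\ge1-\lambda^2\,.
\label{first}
\ee

\section*{Appendix B}
\setcounter{equation}{0}
\renewcommand{\theequation}{B.\arabic{equation}}

We prove Result \ref{R3} and Result \ref{R4}(a). Let $f$ be one of the
functions
\be
f_0=u^2\,,\qquad f_*=\frac{u^2}{1-z^2/j_1^2}\,,\qquad
f_i=\frac{u^2}{(1-z^2/j_i^2)^2}\quad(i\ge1)\,.
\ee
They are even, entire and equal to $1$ at the origin. By (\ref{hankel}) they
are bounded by $C(1+|z|)^{\alpha-1}\e^{2|{\rm Im}\,z|}$, and all except
possibly $f_0$ are bounded on $\R$. Fix a radial Schwartz function
$\chi\ge0$ with $\chi(0)=1$ and spectrum in the unit ball, and set
\be
F_\varepsilon(x)=f\left(\frac{(1-\varepsilon)|x|}2\right)\chi(\varepsilon x)\,,
\qquad0<\varepsilon\le\frac12\,.
\ee
By the Paley--Wiener--Schwartz theorem, the first factor has spectrum in the
ball of radius $1-\varepsilon$. So $F_\varepsilon$ is a Schwartz function,
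and $F_\varepsilon(x)=\int\cos(\kappa\cdot x)\,w_\varepsilon(\kappa)\,d\kappa$
with $w_\varepsilon$ real, supported in the unit ball and of integral $1$.
For any rule, Fubini's theorem gives
\be
\frac1\tau\int(1-F_\varepsilon)\,d\varphi
=\int{\rm Re}\,\psi(\kappa)\,w_\varepsilon(\kappa)\,d\kappa\,.
\label{fubini}
\ee
We apply this to the Bessel rule with $\ell=1$ and $\tau=1/A_N$. Since
$p_n|F_\varepsilon(2j_n\omega)|\le Cn^{-2}$ uniformly in $\varepsilon$,
dominated convergence yields
\be
\lim_{\varepsilon\to0}\int|\kappa|^\alpha w_\varepsilon(\kappa)\,d\kappa
=A_N-A_N\sum_{n=1}^\infty p_nf(j_n)\,.
\label{test}
\ee
The sum vanishes for $f_0$ and $f_*$, and it equals $p_if_i(j_i)>0$ for
$f_i$.

\smallskip

Consider Result \ref{R3}. Discarding the zero-size jumps and replacing
$\tau$ with $\tau/(1-p_0)$ leaves $\psi$ unchanged, so we assume $p_0=0$. We
choose units such that $K=\mD=1$. Then (\ref{fubini}) and (\ref{test}) give
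\be
\lim_{\varepsilon\to0}\int F_\varepsilon\,d\varphi
=1-A_N\tau+A_N\tau\sum_{n=1}^\infty p_nf(j_n)\,.
\label{key}
\ee
With $f_0$, Fatou's lemma gives $0\le\int u(|x|/2)^2\,d\varphi\le1-A_N\tau$,
which is (\ref{band}). If $A_N\tau=1$, then $\varphi$ is carried by the
spheres $|x|=2j_n$. In that case (\ref{key}) with $f_i$ and dominated
convergence show that the $i$-th sphere has mass $p_i$. With $f_*$ we obtain
$\int f_*(|x|/2)\,d\varphi=1-A_N\tau\ge0$. Now $f_*\le0$ on $[j_1,\infty)$.
So a rule with no jump shorter than $2j_1$ has $A_N\tau=1$, and its jump
lengths are those of the Bessel rule.

\smallskip

Consider Result \ref{R4}(a). We choose units such that $\tau=1/a$ and
$\mD=1$, and we take $f=f_0$. By (\ref{test}) we can fix $\varepsilon$ with
$b:=\int|\kappa|^\alpha w_\varepsilon\,d\kappa>a$. Since
$F_\varepsilon\ge0$, (\ref{fubini}) gives
$\int{\rm Re}\,\psi\;w_\varepsilon\,d\kappa\le a$ for every rule. Hence
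there is a point with $|\kappa|\le1$ at which
\be
\big|\,{\rm Re}\,\psi(\kappa)-|\kappa|^\alpha\big|\ge
\eta:=\frac{b-a}{\|w_\varepsilon\|_{L^1}}\,,
\ee
and $\eta$ does not depend on the rule. At that point (\ref{trivial}) gives
\be
2\,\mE(t)\ge\left|\e^{-t\,{\rm Re}\,\psi(\kappa)}-\e^{-t|\kappa|^\alpha}\right|
\ge\e^{-t}\left(1-\e^{-\eta t}\right)\,.
\ee
This is (\ref{limit}) with $c=(1-\e^{-\eta/a})/2$. For a \stay\ rule we find
the value of $|\kappa|$ by the same argument in dimension $N+2$, where an
isotropic rule has the same radial function $\psi$. The bounds on $T$ follow
from (\ref{limit}) and the second inequality in (\ref{trivial}).

\section*{Appendix C}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

We prove (\ref{outside}). The concave function
$\log[4^\lambda(1-\lambda)]$ vanishes at $\lambda=0$ and $\lambda=1/2$.
Hence, for $\lambda\le1/2$,
\be
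A_3\ge A_2=4^{\lambda-1}(1-\lambda)\frac{\pi}{\sin\pi\lambda}
\ge\frac1{4\lambda}\,.
\label{A2}
\ee

\smallskip

Let $N=2$ and $\alpha\ge5/3$, so that $\lambda\le1/6$. The function
$q=1-\cos$ satisfies $q(x+y)+q(x-y)\ge2q(x)-2q(y)$, and $S_2$ is a positive
superposition of dilates of $q$. With (\ref{exact}) we obtain, for
$0\le y\le1/2$,
\be
S_2(1+y)\ge2-(1-y)^\alpha-2y^\alpha\,.
\ee
The right-hand side is concave in $y$. It equals $1$ at $y=0$ and
$2-3\cdot2^{-\alpha}>1$ at $y=1/2$. So $S_2\ge1$ on $[1,3/2]$.

For $k\ge3/2$ we keep only the first shell. By (\ref{first}),
$2j_1k\ge6\sqrt\lambda$, and $6\sqrt\lambda\le\sqrt6$ lies before the first
minimum of $J_0$. From (\ref{tab}), (\ref{first}), (\ref{A2}) and
$J_0(r)\le1-r^2/4+r^4/64$ we get
\begin{align}
S_2(k)&\ge\frac{1-\lambda^2}{4\lambda}
\min\left\{9\lambda\left(1-\frac{9\lambda}4\right),\,0.699\right\}\\
&\ge\min\left\{\frac{35}{36}\cdot\frac{45}{32}\,,\
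\frac{35}{24}\cdot0.699\right\}>1\,.\nonumber
\end{align}

\smallskip

Let $N=3$ and $\alpha\ge4/3$, so that $\lambda\le1/3$. As a function of
$\alpha$, $A_3$ is logarithmically convex. It equals $1$ at $\alpha=1$, and
at $\alpha=4/3$ it equals
$2^{-4/3}\Gamma(13/6)\Gamma(1/3)/\Gamma(3/2)>1.298$. It is therefore
increasing for $\alpha\ge4/3$. By (\ref{first}) and (\ref{A2}), the number
$B=A_3p_1$ satisfies
\be
B\ge\frac89\cdot1.298>1.153\,,\qquad B\lambda\ge\frac29\,.
\ee
Since $A_3=(1+\alpha)A_1$, we have $kS_3(k)=(1+\alpha)\int_0^kS_1(y)\,dy$.
For $k\ge1$ this gives
\be
k\,[S_3(k)-1]=\int_1^k[(1+\alpha)S_1(y)-1]\,dy
\ge\int_1^k[B(1-\cos2j_1y)-1]\,dy\,.
\ee
The last integrand is non-negative as long as $r=2j_1y\le3\pi/2$. For
$r\ge\pi/2$ this holds because $B>1$. For $r<\pi/2$ we have
$1-\cos r\ge4r^2/\pi^2\ge64\lambda/\pi^2$, and $128/(9\pi^2)>1$. So
$S_3(k)\ge1$ when $2j_1k\le3\pi/2$. Larger values of $2j_1k$ lie beyond the
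first minimum of $\Omega_3$, and there (\ref{tab}) gives
$S_3(k)\ge0.871\,B>1$.

\smallskip

Let $N>3$ and $\alpha\ge4/3$. With $U$ as in Section \ref{main}, we have
$S_N(k)=(A_N/A_3)\langle S_3(kU)\rangle$, and $k=1$ shows that
$\langle U^\alpha\rangle=A_3/A_N$. For $k\ge1$ the previous case gives
$S_3(kU)\ge\min\{(kU)^\alpha,1\}\ge U^\alpha$. Hence $S_N(k)\ge1$, which
completes the proof.

\end{document}
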